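\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title[Reversible quadratic double centers]
{Perturbation theory of reversible quadratic double centers in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary quadratic deformations of the double centers
$$
\dot x=ax^2+by^2+(1-b)y+\tfrac{b-2}{4},\qquad \dot y=-2xy,
$$
where $-2<a<0$ and $0<b<2$. Limit cycles are counted in the whole plane,
including those born at infinity. If $3a+5b+2>0$, the exact bound for the
upper nest is two, which proves a conjecture of Iliev for these parameters.
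If $3a+5b+2=0$, it is three. For $5|b-1|\le 3a+7$ we find all the
distributions $(i,j)$ of limit cycles. For the isochronous Lotka-Volterra
double center they are given by $i,j\le2$, $i+j\le3$. The proof writes the
bifurcation functions as Abel transforms of zero-dimensional integrals, and
shows that this transform preserves convexity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about small quadratic deformations of the reversible system
\begin{equation}\label{X0}
X_{a,b}:\left\{\begin{aligned}
\dot x&=ax^2+g(y),\\ \dot y&=-2xy,
\end{aligned}\right.
\qquad g(y)=\Big(y-\frac12\Big)\Big(by+1-\frac b2\Big).
\end{equation}
We assume throughout that $-2<a<0$ and $0<b<2$. The system has centers at
$(0,y_1)$ and $(0,y_2)$, where $y_1=\frac12$ and $y_2=\frac{b-2}{2b}$. Their
period annuli fill the half-planes $y>0$ and $y<0$. On the Poincar\'e disc each
annulus is bounded by a \emph{hemicycle}, made of the line $y=0$ and one half of
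the equator. For $y>0$ a first integral is
\begin{equation}\label{H}
H=y^ax^2+V(y),\qquad V(y)=\int_{1/2}^y t^{a-1}g(t)\,dt .
\end{equation}

A quadratic vector field close to \eqref{X0} has an upper and a lower nest of
limit cycles. Let $i$ and $j$ be the numbers of cycles in them, counted with
multiplicity. For $(a,b)=(-1,1)$ the system is, up to a translation, the
isochronous Lotka-Volterra double center $\dot z=iz-z^2$. Fran\c coise and
Gavrilov \cite{FG} proved that in this case $i+j\le2$, provided that the limit
cycles stay in a fixed disc. They left open the cycles which come from
infinity, as well as the other reversible double centers.

We treat both questions. Put
$$\kappa=3a+5b+2 .$$
Our main results, Theorems \ref{nest} and \ref{main}, are the following.
\emph{In the whole plane, the exact upper bound for $i$ is two if $\kappa>0$
and three if $\kappa=0$. If $5|b-1|\le3a+7$, the exact upper bound for $i+j$ is
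two when $|b-1|<a+1$, four when $5|b-1|=3a+7$, and three otherwise.}
The condition $5|b-1|\le3a+7$ says that $\kappa\ge0$ for both centers. It holds
on $11/15$ of the parameter square, and there we list all possible pairs
$(i,j)$. In particular, \emph{near $\dot z=iz-z^2$ the possible distributions in
the whole plane are those with $i,j\le2$ and $i+j\le3$.}

In the remaining triangle $\kappa<0$ three cycles do occur in the upper nest.
We prove that three is the maximum only near the side $\kappa=0$.

The proof goes as follows. In section \ref{bautin} we divide the displacement
map in the Bautin ideal and obtain three bifurcation functions $M_1,M_2,M_3$.
The point is to show that the curve $[M_1:M_2:M_3]$ is convex. The ovals of $H$
are in general transcendental, and we use no Picard-Fuchs equation. Instead,
each $M_i$ is the Abel transform of an elementary function $\Phi_i$. This
transform may create zeros, but we show in section \ref{abel} that it preserves
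the convexity of our curve. The convexity of $[\Phi_1:\Phi_2:\Phi_3]$ is proved in
section \ref{zerodim}. Section \ref{infinity} deals with the hemicycles, and the
limit cycles are counted in section \ref{distributions}.

Iliev \cite{I} computed the bifurcation functions of all quadratic centers.
For \eqref{X0} he conjectured that the open upper annulus has cyclicity two if
$\kappa>0$ and three if $\kappa<0$; see also \cite{Z} and the account in \cite{MV}.
Inside our square the annuli were studied on the lines $a=-\frac12$ \cite{CLP}
and $a=-\frac32$ \cite{Liu}, and at special points \cite{I,PFL,FG}. The cyclicity
problem is now solved for Hamiltonian and codimension four centers, but is open
for reversible ones; see the recent paper \cite{MZ} and its references.

Mar\'in and Villadelprat \cite{MV} determined the cyclicity of the hemicycles of
\eqref{X0} for $a\ne-1$. On the resonant line $a=-1$, which contains
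$\dot z=iz-z^2$, they obtained the lower bounds two for one hemicycle and three
for both. Theorem \ref{hemi} gives the matching upper bounds. The occurrence of
$(3,1)$ near reversible double centers is known, see \cite{YH}. So is the
inequality $\min(i,j)\le1$ for quadratic systems \cite{Zh,Ze}, which we do not use.

The division in the Bautin ideal is classical \cite{R}, and our normal form is
that of \cite{MV}. The idea of comparing the two ends of an oval underlies the
criteria of \cite{GMV,LX,LCS}, and Lemma \ref{ratio} is a version of the
monotonicity criteria of \cite{LX,LCS}. The term zero-dimensional integral comes
from \cite{GM}. At infinity we rely on the expansion of the Dulac map proved in
\cite{MV2}.

\section{The Bautin ideal and the bifurcation functions}\label{bautin}

We use the notation
$$p=-a,\qquad q=a+2,\qquad k=q/p,\qquad \eta=-(a+b).$$

\subsection{Normal form}
Up to an affine change of variables and a scaling of time, both close to the
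identity, a quadratic vector field close to \eqref{X0} is
\begin{equation}\label{Xl}
X_\lambda:\left\{\begin{aligned}
\dot x&=ax^2+g(y)+x(\epsilon_1+\epsilon_2y),\\ \dot y&=-2xy+\epsilon_0,
\end{aligned}\right.
\end{equation}
with small $\epsilon_i$ and slightly changed $a,b$. Indeed, the singular point at
infinity on the $x$-axis is simple, so a rotation removes $x^2$ from $\dot y$. A
translation of $y$ removes the term in $x$. Then $\dot y-\epsilon_0$ is $y$ times
an affine function, which we take as $-2x$. Finally we scale $y$ and $(x,t)$ so
that $g(\frac12)=0$ and $g'(\frac12)=1$.

The field \eqref{X0} has four simple complex singular points, two of them real.
By B\'ezout's theorem $X_\lambda$ also has just two real ones. No periodic orbit
meets the line $y=0$, on which $\dot y=\epsilon_0$. Hence every periodic orbit
surrounds either the upper or the lower singular point.

Let $\tau_1,\tau_2$ be the divergence of $X_\lambda$ at these two points. Define
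an affine function $\ell$ and numbers $\mu,\gamma$ by
$$
\ell(y_1)=\tau_1,\quad \ell(y_2)=\tau_2,\quad
\ell(y)=\tau_1+\mu\Big(y-\frac12\Big),\quad
\gamma=\frac{4(a-1)}{2-b}\,\epsilon_0 .
$$
At a singular point the divergence equals $P(y)/y$, where
$P(y)=(a-1)\epsilon_0+\epsilon_1y+\epsilon_2y^2$. Comparing values at $0,y_1,y_2$,
we get
\begin{equation}\label{P}
P(y)=y\,\ell(y)-\gamma g(y)+O(|\epsilon|^2).
\end{equation}
So $\lambda=(a,b,\tau_1,\mu,\gamma)$ are analytic coordinates on the parameter
space. We denote by $\lambda_0$ the unperturbed value.

The substitution $(x,y,t)=(c\tilde x,-c^2\tilde y,\tilde t/c)$, with
$c=\sqrt{(2-b)/b}$, preserves the form \eqref{Xl} and exchanges the two nests. It
acts on the parameters by
\begin{equation}\label{sym}
\tilde a=a,\qquad \tilde b=2-b,\qquad
\tilde\ell(\tilde y)=\ell(-c^2\tilde y)/c,\qquad
\tilde\epsilon_0=-\epsilon_0/c^3 .
\end{equation}
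It is therefore enough to study the upper nest.

\subsection{Division of the displacement map}
Let $(x_*,y_*)$ be the upper singular point. The line $x=x_*$ is transversal to
$X_\lambda$, except at this point and at one point near $(0,y_2)$. For $Y>0$,
follow the orbit of $(x_*,y_*+Y)$ forward and backward until it meets this line
again, at ordinates $D_+(Y)$ and $D_-(Y)$. Put
$$\Delta(Y,\lambda)=D_-(Y)-D_+(Y).$$
The function $\Delta$ is analytic, and polar coordinates extend it analytically
across $Y=0$. For $\lambda$ near $\lambda_0$ it is defined for all $Y>0$, because
the vertices of the hemicycle are hyperbolic saddles (section \ref{infinity}).
Its positive zeros correspond to the periodic orbits of the upper nest, with the
same multiplicities. If $\tau_1\neq0$, then $\Delta$ has the sign of $\tau_1$ for
small $Y>0$.

For a polynomial $P(y)$ and $h>0$ let
$$M[P](h)=\iint_{\{y>0,\;H<h\}}y^{a-2}P(y)\,dx\,dy ,$$
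and let $y_-(h)<\frac12<y_+(h)$ be the two positive roots of $V(y)=h$.

\begin{theorem}\label{division}
There are analytic functions $f_i(Y,\lambda)$ such that
\begin{equation}\label{div}
\Delta=\tau_1f_1+\eta\mu f_2+\gamma f_3 .
\end{equation}
At $\lambda_0$ we have $f_i=M_i(h)/|V'(y_-(h))|$, where $h=V(\frac12+Y)$ and
$$M_1=M[y],\qquad M_2=\eta^{-1}M[y(y-\tfrac12)],\qquad M_3=-M[g].$$
Here $M_2$ extends analytically to $\eta=0$.
\end{theorem}
\begin{proof}
Clearly $\Delta\equiv0$ if $\tau_1=\mu=\gamma=0$. Suppose next that
$\tau_1=\gamma=\eta=0$, which is the Lotka-Volterra case. The functions
$X=xy^{a/2}$ and $F=y^{a/2}(by+1-\frac b2)$ satisfy
$$
\dot X=(y-\tfrac12)(F+\mu X),\qquad \dot F=-b(2-b)(y-\tfrac12)X .
$$
After crossing $y=\frac12$, a half-orbit thus retraces its image in the
$(X,F)$-plane. So $F$ has the same value at its two ends, and again
$\Delta\equiv0$.

Writing only the arguments $(\tau_1,\mu,\gamma)$, we obtain \eqref{div} with
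\begin{equation}\label{hadamard}
\begin{gathered}
f_1=\int_0^1\partial_{\tau_1}\Delta(t\tau_1,\mu,0)\,dt,\qquad
f_2=\frac1\eta\int_0^1\partial_\mu\Delta(0,t\mu,0)\,dt,\\
f_3=\int_0^1\partial_\gamma\Delta(\tau_1,\mu,t\gamma)\,dt .
\end{gathered}
\end{equation}
Near $\eta=0$, the division by $\eta$ is one more integral of the same kind, in
the variable $b$.

Finally, $y^{a-1}$ is an integrating factor of \eqref{X0}, and the divergence of
$y^{a-1}X_\lambda$ is $y^{a-2}P(y)$, with $P$ as in \eqref{P}. By the
Poincar\'e-Pontryagin formula, the part of $\Delta$ linear in $\epsilon$ is
$M[P]/|V'(y_-)|$.
\end{proof}

\section{The bifurcation functions as Abel transforms}\label{abel}

Define
$$
\Phi[P](h)=\int_{y_-(h)}^{y_+(h)}y^{a/2-2}P(y)\,dy,\qquad
\A\phi(h)=\int_0^h\frac{\phi(t)\,dt}{\sqrt{h-t}} .
$$
Integration in $x$ and Fubini's theorem give $M[P]=\A\Phi[P]$. Hence
$M_i=\A\Phi_i$, where
$$\Phi_1=\Phi[y],\qquad \Phi_2=\eta^{-1}\Phi[y(y-\tfrac12)],\qquad
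\Phi_3=-\Phi[g].$$
The function $\Phi_2$ is analytic at $\eta=0$, since there
$\Phi[y(y-\frac12)]$ is a multiple of $F(y_+)-F(y_-)=0$. Each $\Phi_i/\sqrt h$ is
analytic on $[0,\infty)$, and $\Phi_1$ is positive and increasing. As
$y^{a/2-2}g=y^{-q/2}V'$, we have
\begin{equation}\label{derivatives}
\Phi_3'=y_-^{-q/2}-y_+^{-q/2},\qquad
\Phi_1'=\sum_\pm y_\pm^{-q/2}\,\frac{y_\pm}{|g(y_\pm)|}.
\end{equation}
When $h\to\infty$ we have $y_+\asymp h^{1/q}$ and $y_-\asymp h^{-1/p}$. Therefore
\begin{equation}\label{growth}
M_1\asymp h,\qquad M_3\asymp|V'(y_-)|\asymp h^{1+1/p}.
\end{equation}
Put
$$u=\Phi_2/\Phi_1,\qquad z=\Phi_3/\Phi_1,\qquad
\bar u=M_2/M_1,\qquad \bar z=M_3/M_1 .$$
These functions are analytic on $[0,\infty)$ and vanish at $0$. The next
statement is proved in section \ref{zerodim}.

\begin{proposition}\label{convex0}
{\rm(i)} We have $u'>0$ on $[0,\infty)$. As $h\to\infty$, $u$ tends to a finite
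limit $u_\infty$, and $\frac12+\eta u_\infty>0$. Moreover
$u_\infty-u\asymp h^{-1/\max(p,q)}$ if $p\ne q$, and
$u_\infty-u\asymp h^{-1}\log h$ if $p=q$.

{\rm(ii)} At $u=0$, $d^2z/du^2$ has the sign of $\kappa$, and its zero is simple
if $\kappa=0$. If $\kappa\ge0$, then $d^2z/du^2>0$ for all $u\in(0,u_\infty)$.
\end{proposition}

We shall deduce from it the main result of this section.

\begin{theorem}\label{convex}
The function $\bar u$ has a positive derivative, $\bar u\le u$, and
$\bar u\to u_\infty$ as $h\to\infty$. Write $\bar z=\varphi(\bar u)$. Then $\varphi$
is analytic on $[0,u_\infty)$, $\varphi(0)=0$, $\varphi'>0$, and $\varphi\to\infty$
at $u_\infty$. The number $\varphi''(0)$ has the sign of $\kappa$, and
$\varphi'''(0)\ne0$ if $\kappa=0$. If $\kappa\ge0$, then $\varphi''>0$ on
$(0,u_\infty)$.
\end{theorem}

\begin{lemma}\label{ratio}
Let $\phi,\psi$ be analytic on $(0,\infty)$ and integrable near $0$. Suppose that
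$\phi>0$, $\phi'\ge0$ and $(\psi/\phi)'\ne0$. Then $(\A\psi/\A\phi)'$ has the sign
of $(\psi/\phi)'$.
\end{lemma}
\begin{proof}
We may assume $(\psi/\phi)'>0$. Fix $h$ and choose $c$ so that $f=\psi-c\phi$
satisfies $\A f(h)=0$. Then $f$ is negative on some $(0,t_1)$, with $t_1<h$. On
$(t_1,h]$, the function $f=\phi\cdot(\psi/\phi-c)$ is positive and increasing.
Hence
$$
(\A f)'(h)=-\frac12\int_0^{t_1}\frac{f\,dt}{(h-t)^{3/2}}
+\int_{t_1}^h\frac{f'\,dt}{(h-t)^{1/2}}>0 .\qedhere
$$
\end{proof}

\begin{lemma}\label{minors}
For $h>0$ we have $z'>0$, and the three functions
$$
W_0=M_1'M_3''-M_1''M_3',\quad W_1=M_1M_3''-M_1''M_3,\quad W_2=M_1M_3'-M_1'M_3
$$
are positive.
\end{lemma}
\begin{proof}
By \eqref{derivatives}, $\Phi_3'$ vanishes at $0$ and $\Phi_3''>0$. With
$R=(y_+/y_-)^{q/2}$,
$$
\frac{\Phi_1'}{\Phi_3'}=\frac{y_-}{|g(y_-)|}\cdot\frac{R}{R-1}
+\frac{y_+}{g(y_+)}\cdot\frac1{R-1}.
$$
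The function $g(y)/y=by+1-b-(2-b)/(4y)$ is increasing and vanishes at $\frac12$.
So all four factors above are positive and have negative derivatives in $h$. Since
$M_i'=\A\Phi_i'$, Lemma \ref{ratio} shows that $(M_1'/M_3')'<0$, that is, $W_0>0$.

Thus $\Phi_3'/\Phi_1'$ and $M_3'/M_1'$ are increasing. As $\Phi_i(0)=M_i(0)=0$, it
follows that $z'>0$ and $W_2>0$. Finally $M_3''=\A\Phi_3''>0$. This gives $W_1>0$
if $M_1''\le0$. If $M_1''>0$, then $M_1M_3''>M_1M_1''M_3'/M_1'>M_1''M_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The transform $\A$ sends $h^{n+1/2}$ to a positive multiple of $h^{n+1}$. So
corresponding linear combinations of the $\Phi_i/\sqrt h$ and of the $M_i/h$ vanish
at $0$ to the same order, and corresponding Wronskians have the same sign at $0$.
As $z'(0)>0$ by \eqref{derivatives}, the statements at $h=0$ follow from
Proposition \ref{convex0}.

For $h>0$, Lemmas \ref{ratio} and \ref{minors} give $\bar u'>0$ and $\bar z'>0$.
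The number $\bar u(h)$ is an average of $u$ over $[0,h]$, and the weight of any
bounded interval tends to $0$ as $h\to\infty$. Hence $\bar u\le u$ and
$\bar u\to u_\infty$. By \eqref{growth}, $\bar z\to\infty$.

Suppose now that $\kappa\ge0$, and fix $h>0$. Let $z=cu+c'$ be the tangent to the
curve $(u,z)$ at the point $h$. Note that $c>0$. By convexity,
$\Phi=\Phi_3-c\Phi_2-c'\Phi_1$ is positive on $(0,h)$, and it has a double zero at
$h$. Because of this double zero, the derivatives of $M=\A\Phi$ at $h$ are given by
the convergent integrals
$$
M'(h)=-\frac12\int_0^h\frac{\Phi\,dt}{(h-t)^{3/2}},\qquad
M''(h)=\frac34\int_0^h\frac{\Phi\,dt}{(h-t)^{5/2}} .
$$
To see this, split $\Phi$ by a partition of unity. For the part which vanishes near
$h$, differentiate under the integral. For the part which vanishes near $0$, use
$(\A\phi)^{(n)}=\A\phi^{(n)}$ and integrate by parts.

So $M>0$, $M'<0$ and $M''>0$ at $h$. If $W$ denotes the Wronskian, Lemma
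\ref{minors} gives at $h$
$$
c\,W(M_1,M_2,M_3)=W(M_1,M_3,M)=W_0M-W_1M'+W_2M''>0 .
$$
Since $W(M_1,M_2,M_3)=(M_1\bar u')^3\varphi''(\bar u)$, the theorem is proved.
\end{proof}

\section{The zero-dimensional integrals}\label{zerodim}

This section proves Proposition \ref{convex0}.

\subsection{Computation in new coordinates}
Write $y_\pm=\rho e^{\pm s}$. Then $s^2$ is an increasing analytic coordinate on
$0\le h<\infty$. Put $\alpha=ps/2$ and $\beta=qs/2$, so that $\beta=k\alpha$ and
$\alpha+\beta=s$. Define
\begin{gather*}
T=\frac{\tanh\beta}{\tanh\alpha},\qquad
\sigma=\frac{\sinh^2\beta}{\sinh^2\alpha},\qquad
\xi=\frac{(1-k)T}{k(1-T)},\\
G=\frac{\sinh(2\alpha+\beta)\sinh(\alpha-\beta)}{(1-k)\sinh^2\alpha\cosh\alpha}
=\frac{2-(1+1/T)\sigma}{1-k}.
\end{gather*}
The functions $\xi$ and $G>0$ extend analytically to $k=1$, where $\xi=\sinh s/s$.
From
\begin{equation}\label{xi}
2k\xi+1-k=(1-k)\,\frac{\sinh s}{\sinh(\alpha-\beta)}
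\end{equation}
we see that $\xi$ increases from $1$ to $\infty$, with a positive derivative in
$s^2$. We take $\xi$ as the independent variable and put $\theta=\xi\,d/d\xi$. Then
$T=k\xi/(k\xi+1-k)$ goes from $k$ to $1$, and $\theta T=T(1-T)$. For
$f=G,\sigma,\psi$ we write $f_n=\xi^nd^nf/d\xi^n$.

Direct integration gives
$$
U:=\frac{\Phi[y^2]}{\Phi[y]}=\frac{\rho\sinh\beta}{k\sinh\alpha},\qquad
v:=\frac{\Phi[1]}{\Phi[y]}=\frac{\sinh(2\alpha+\beta)}{(2+k)\rho\sinh\alpha}
=\frac{\xi G}{(2+k)U}.
$$
Moreover $U=\frac12+\eta u$ and $z=\frac{2-b}4v-bU+b-1$. The equation
$V(y_+)=V(y_-)$ reads
$$
b\rho\,\frac{\sinh2\beta}{q}+(1-b)\frac{\sinh(\beta-\alpha)}{a+1}
-\frac{2-b}{4\rho}\,\frac{\sinh2\alpha}{p}=0 .
$$
After division by $\sinh(\beta-\alpha)/(a+1)$ it becomes
\begin{equation}\label{level}
A-B=b-1,\qquad A=bU(k\xi+1-k),\qquad B=\frac{(2-b)\xi}{4U}.
\end{equation}
Let $r=A/(A+B)\in(0,1)$ and $w=(1+T)r$. Applying $\theta$ to \eqref{level}, we find
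successively
\begin{equation}\label{flow}
\begin{gathered}
\theta U=(1-w)U,\qquad \theta r=(1+T)r(1-r)(1-2r),\\
\theta w=r(1-w)(1+3T-2w).
\end{gathered}
\end{equation}
At $\xi=1$ we have $r=b/2$, $w=b/p$ and $1-w=\eta/p$. Therefore
\begin{equation}\label{thetau}
\theta u=\frac Up\exp\Big(-\int_1^\xi r(1+3T-2w)\frac{d\xi}{\xi}\Big)>0,
\end{equation}
and this remains true for $\eta=0$ by continuity.

As $\xi\to\infty$ we have $AB\asymp\xi^2$. Hence $T-1$ and $2r-1=(b-1)/(A+B)$ are
$O(1/\xi)$, and $U^2\to(2-b)/(4bk)>0$. By \eqref{thetau}, $\theta u\asymp1/\xi$, so
$u_\infty-u\asymp1/\xi$. Since $e^{s}\asymp h^{1/(pq)}$, formula \eqref{xi} now gives
Proposition \ref{convex0}(i).

By \eqref{flow} and \eqref{thetau}, the expression
$\theta^2v-\theta v\cdot\theta\log\theta u$ equals $\xi C/((2+k)U)$, where
\begin{equation}\label{C}
\begin{gathered}
C=G_2+L_1G_1+L_0G,\\ L_1=r(4+6T-2w),\qquad L_0=2Tr(1+w).
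\end{gathered}
\end{equation}
Thus $d^2z/du^2$ is $C$ times a positive analytic function. For fixed $T$, the
coefficients $L_0,L_1$ are positive and increasing in $w\in(0,1+T)$. One more
differentiation gives
\begin{equation}\label{thetaC}
\theta C-\frac{\theta L_0}{L_0}\,C=G_3+m_2G_2+m_1G_1,
\end{equation}
where
$$
m_2=6w+\frac{6rw(T-w)}{1+w},\qquad
m_1=\frac{6r}{1+w}\big[2T-(1+T)w(1-3w)-2w^3\big].
$$

\subsection{The function $\sigma(T)$}
In this subsection $k\ne1$, and primes are derivatives in $T$. We have
$$
\frac{dT}{d\alpha}=\frac{2(kT-\sigma)}{\sinh2\beta},\qquad
\frac{d\sigma}{d\alpha}=2\sigma(k-T)\coth\beta,\qquad
\cosh^2\beta=\frac{1-\sigma}{1-T^2}.
$$
Hence $\Pi[\sigma]=0$, where
$$\Pi[\phi]=(1-T^2)(kT-\phi)\phi'-2\phi(1-\phi)(k-T).$$
Put $n=(1-T^2)(kT-\sigma)$. Differentiating $\Pi[\sigma]=0$ twice and three times,
we get
\begin{multline}\label{E2}
n\sigma'''+\big[2T-6kT^2+4k\sigma-3(1-T^2)\sigma'\big]\sigma''\\
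=-\sigma'\,[4-6kT-6\sigma+4k\sigma'],
\end{multline}
\begin{multline}\label{E3}
n\sigma''''+\big[k+2T-9kT^2+(2T+4k)\sigma-4(1-T^2)\sigma'\big]\sigma'''\\
=3(1-T^2)\sigma''^2+\big[18kT-6+6\sigma-(6T+12k)\sigma'\big]\sigma''
+6\sigma'(k+\sigma').
\end{multline}
At $T=k$ the definitions give $\sigma=k^2$ and $\sigma'=-k$. Then \eqref{E2} and
\eqref{E3} yield
\begin{equation}\label{initial}
\sigma''(k)=\frac{4(1-4k^2)}{5(1-k^2)},\qquad
\sigma'''(k)=\frac{18(9k^2-1)}{35k(1-k^2)}\,\sigma''(k).
\end{equation}
At $\xi=1$ it follows that $G=2+k$, $G_1=k(2+k)$ and $G_2=-\frac65k(4-k^2)$. Hence
\begin{equation}\label{C1}
C|_{\xi=1}=\frac65k(2+k)(5w+k-2)=\frac{6k(2+k)}{5p}\,\kappa ,
\end{equation}
also for $k=1$ by continuity.

The exchange of $\alpha$ and $\beta$ replaces $(k,T,\sigma)$ by $(1/k,1/T,1/\sigma)$.
So it suffices to describe $\sigma$ for $k<1$. In this case $\sigma'<0$, $\sigma$
decreases from $k^2$ to $0$ on $[k,1)$, and $n>0$ on $(k,1)$. Put $\chi=T/(1-T)$.

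\begin{lemma}\label{sigma}
Let $0<k<1$. The following hold on $[k,1)$.
\begin{enumerate}
\item[(a)] $\sigma''$ has the sign of $1-2k$.
\item[(b)] $d^2(1/\sigma)/d\chi^2$ has the sign of $1-2k$.
\item[(c)] If $k>\frac12$, then $2\sigma'\sigma'''>3\sigma''^2$; that is, the
Schwarzian derivative of $\sigma$ is positive.
\item[(d)] If $k\le\frac12$, then $(1-T)^{3/2}\sigma''$ is non-increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=\frac12$ we have $\sigma=(1-T)/2$, and everything is clear. Let
$k\ne\frac12$.

(a) The sign is correct at $T=k$. Suppose that $\sigma''$ vanishes at the point with
parameter $\alpha_1>0$, and let $l(T)$ be the tangent line there. The function
$(\sigma-l(T))\sinh^2\alpha\cosh\beta$ is a non-zero linear combination of
$\cosh(2\alpha\pm\beta)$, $\cosh\beta$ and $\cosh3\beta$. As a sum of eight
exponentials in $\alpha$, it has at most seven real zeros. But it has triple zeros at
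$\pm\alpha_1$ and a double zero at $0$, a contradiction.

For (b) and (c) we use the following remark. If $k<T_1<1$ and
$\phi-\sigma\sim c(T-T_1)^d$ with $d\ge1$, then
$\Pi[\phi]\sim d\,c\,n(T_1)(T-T_1)^{d-1}$.

(b) The derivative in question has the sign of $\varrho''$, where
$\varrho=(1-T)/\sigma$. By \eqref{initial},
$$\varrho''(k)=\frac{2(1-2k)(3+k)}{5(1+k)k^4}.$$
Suppose that $\varrho''$ has a first zero $T_1$. Let $l$ be the tangent line to
$\varrho$ at $T_1$, and put $\phi=(1-T)/l$. Then $\varrho-l$ has the sign of $1-2k$ on
$[k,T_1)$. So does $\phi-\sigma$, just to the left of $T_1$. As
$\phi'=-l(1)/l^2$ is negative at $T_1$, we have $l(1)>0$. The expression
$$
\frac{l^3\,\Pi[\phi]}{1-T}=-(1+T)\,l(1)\,(kTl-1+T)-2l(l-1+T)(k-T)
$$
is a polynomial of degree at most three, divisible by $(T-T_1)^2$. Its values at
$T=k$ and $T=1$ are
$$(1+k)k^2l(1)\big(\varrho(k)-l(k)\big)\qquad\text{and}\qquad 2l(1)^2(1-2k).$$
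Both have the sign of $1-2k$, so the remaining linear factor has this sign at $T_1$.
By the remark, $\phi-\sigma\sim c(T-T_1)^3$ with $c$ of the sign of $1-2k$. This
contradicts the sign of $\phi-\sigma$ to the left of $T_1$.

(c) Let $\phi$ be the M\"obius function with the same $2$-jet as $\sigma$ at a point
$T_1$. By (b), $1/\phi$ is an increasing and strictly concave M\"obius function of
$\chi$ at this point. It therefore stays finite and increasing up to $\chi=+\infty$.
Thus
\begin{equation}\label{phi}
0<\phi<1\quad\text{on }[T_1,1].
\end{equation}
By \eqref{initial}, the value of $2\sigma'\sigma'''-3\sigma''^2$ at $T=k$ is
$$-\frac{12(4-k^2)}{35(1-k^2)}\,\sigma''(k)>0 .$$
Suppose that $T_1$ is its first zero. Then $|\sigma'|^{-1/2}$ is strictly concave on
$[k,T_1]$, and $|\phi'|^{-1/2}$ is its tangent line at $T_1$. Hence $\phi$ has no pole
on $[k,T_1]$, and $\phi<\sigma$ on $[k,T_1)$. It follows that
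\begin{gather*}
\Pi[\phi](k)=(1-k^2)\big(k^2-\phi(k)\big)\phi'(k)<0,\\
\Pi[\phi](1)=2\phi(1)\big(1-\phi(1)\big)(1-k)>0 .
\end{gather*}
Let $l$ be the denominator of $\phi$, chosen positive on $[k,1]$. Then $l^3\Pi[\phi]$
is a polynomial of degree at most four, divisible by $(T-T_1)^3$. The remaining linear
factor is positive at $k$ and at $1$, hence at $T_1$. So
$\phi-\sigma\sim c(T-T_1)^4$ with $c>0$. This contradicts $\phi<\sigma$ on $[k,T_1)$.

(d) By (a) and $\sigma(1)=0$, we have $-k\le\sigma'<0$ and $\sigma\le k(1-T)$. Put
$$E=\sigma'''-\frac{3\sigma''}{2(1-T)}.$$
By \eqref{initial}, $E(k)<0$. It suffices to show that $E'<0$ at every zero of $E$.
At such a zero, the left side of \eqref{E2} is $\sigma''[S-3(1-T^2)\sigma']$, where
$$S=\tfrac32(1+T)(kT-\sigma)+2T-6kT^2+4k\sigma .$$
For $T\le\frac23$, clearly $S\ge0$. For $T\ge\frac23$, the inequalities
$\sigma\le k(1-T)$ and $2\ge4k$ give $S\ge k(3T-1)(\frac32-T)>0$. So \eqref{E2} implies
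$$3(1-T^2)\sigma''\le4-6kT-6\sigma .$$
We insert this in \eqref{E3}, and use
$E'=\sigma''''-\frac{15}4\sigma''/(1-T)^2$. After division by $\sigma''$, the terms in
$\sigma'$ are $(6-12k)\sigma'$ and $6\sigma'(k+\sigma')/\sigma''$. Neither is positive.
Dropping them, we obtain
$$
\frac{nE'}{\sigma''}\le-2+12kT-\frac{3}{2(1-T)}
\Big[k+2T+\frac52kT-\frac{13}2kT^2-\Big(\frac{5+T}2-4k\Big)\sigma\Big].
$$
The bracket is at least $k+k(1-T)(6T-\frac52)$. Hence
$$
\frac{nE'}{\sigma''}\le-2+\frac{15}4k+3k\Big(T-\frac1{2(1-T)}\Big)<0 .\qedhere
$$
\end{proof}

\subsection{The sign of the curvature}
In view of \eqref{C1}, Proposition \ref{convex0}(ii) follows from the next lemma.

\begin{lemma}\label{crossing}
At every zero $\xi\ge1$ of $C$ we have $\theta C>0$.
\end{lemma}
\begin{proof}
\emph{The case $k\ge2$.} We show that $C$ has no zeros. Apply Lemma \ref{sigma}(b) to
$1/k$. It says that $\sigma$ is a convex function of $1/(T-1)$, hence of $\xi$. So
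$\sigma_2\ge0$, and $\sigma_1-\sigma$ is non-decreasing, with initial value
$k^2(k-2)\ge0$. With $c=(k-1)/k$ we have $(k-1)G=(2-c/\xi)\sigma-2$. Therefore
\begin{align*}
(k-1)G_1&=(2-c/\xi)\sigma_1+c\sigma/\xi>0,\\
(k-1)G_2&=(2-c/\xi)\sigma_2+2c(\sigma_1-\sigma)/\xi\ge0,
\end{align*}
and $C>0$.

\smallskip
\emph{The case $\frac12<k<2$.} We first prove that
\begin{equation}\label{pick}
0\le-G_2\le2G_1,\qquad 2G_1G_3\ge3G_2^2 .
\end{equation}
By continuity we may assume $k\ne1$. Let $\phi=c(T-T_0)/(T-T_\infty)$ be the M\"obius
function with the same $2$-jet as $\sigma$ at the given point. For $k<1$, Lemma
\ref{sigma}(a) and \eqref{phi} show that $c>0$ and $1<T_0<T_\infty$. For $k>1$, the
exchange of $\alpha$ and $\beta$ then gives $c>0$ and $0<T_0<T_\infty<1$.

Replace $\sigma$ by $\phi$ in the definition of $G$. By partial fractions the result is
$$
\tilde G=\text{const}-\frac{\phi(0)}{k\xi}+\Big(1+\frac1{T_\infty}\Big)\frac{\phi}{k-1}.
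$$
In both cases $\phi(0)>0$, and $\phi/(k-1)$ is an increasing M\"obius function of $\xi$
with a negative pole. So $\tilde G$ is a constant plus two terms $-c_i/(\xi+d_i)$, with
$c_i>0$ and $d_i\ge0$. Such a function satisfies \eqref{pick}, the last inequality being
that of Cauchy-Schwarz. Now $G$ and $\tilde G$ have the same $2$-jet. By Lemma
\ref{sigma}(c) and M\"obius invariance, the increasing function $\sigma/(k-1)$ of $\xi$
has a positive Schwarzian derivative. Hence $G_3\ge\tilde G_3$, and \eqref{pick} follows.

Suppose that $C=0$. Then $-G_2>L_1G_1$, so $G_1>0$ and $f=-G_2/G_1$ satisfies
$L_1<f\le2$. Since $T\ge\frac12$, the value of $L_1$ at $w=\frac12$ is
$(3+6T)/(2+2T)\ge2$. Thus $w<\frac12\le T$. It follows that $m_1>0$ and
$$\frac32L_1-m_2=\frac{3r(1-w)(T-w)}{1+w}>0 .$$
By \eqref{thetaC} and \eqref{pick},
$\theta C\ge G_1\big[f(\frac32f-m_2)+m_1\big]>0$.

\smallskip
\emph{The case $k\le\frac12$.} Put $\psi=\sigma/(1-T)$. Then
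$\psi_1=T(\sigma'+\psi)$ and $\psi_2=T^2(1-T)\sigma''$. Lemma \ref{sigma}(a),(d),
formula \eqref{initial} and $k\le T$ give
\begin{equation}\label{psi}
\begin{gathered}
0<\psi\le2T^2,\qquad -T^2\le\psi_1\le0,\\
0\le\psi_2\le\frac{4T^2}{5\sqrt{1-T}},\qquad \psi_3\le-\frac32T\psi_2 .
\end{gathered}
\end{equation}
We have $(1-k)G=2-\psi\cdot(\frac1\chi+\frac1{\chi+1})$ and $(1-k)\chi=k\xi$. With
$S_d=1+T^d$, Leibniz' rule yields
\begin{align*}
k\xi G&=2\chi-S_1\psi,\\
k\xi G_1&=S_2\psi-S_1\psi_1>0,\\
k\xi G_2&=-2S_3\psi+2S_2\psi_1-S_1\psi_2,\\
k\xi G_3&=6S_4\psi-6S_3\psi_1+3S_2\psi_2-S_1\psi_3 .
\end{align*}
For fixed $\xi$, the expression \eqref{C} is thus increasing in $w$. At $w=\frac12$ its
product with $k\xi$ is
$$
\frac{3T^2}{1-T^2}-\Big(\frac12+\frac{T^3(2T-1)}{1+T}\Big)\psi
+\Big(\frac12-3T+2T^2\Big)\psi_1-(1+T)\psi_2 .
$$
The first two parentheses are at most $\frac12(1+T)$ and $\frac12$, respectively. By
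\eqref{psi}, the whole expression is at least
$$
\frac{T^2}{1-T^2}\Big[3-\Big(\frac32+T\Big)(1-T^2)-\frac45(1+T)^2\sqrt{1-T}\Big].
$$
This is positive, because $(\frac32+T)(1-T^2)$ and $(1+T)^2\sqrt{1-T}$ are both less than
$\frac53$ on $[0,1]$. So $w<\frac12$ at every zero of $C$.

Put $Q(t)=6t^2-2m_2t+m_1$. At a zero of $C$, formula \eqref{thetaC} becomes
\begin{multline}\label{last}
k\xi\,\theta C=\big[Q(1)+T^2Q(T)\big]\psi-\big[Q(1)+TQ(T)\big]\psi_1\\
+(3S_2-m_2S_1)\psi_2-S_1\psi_3 .
\end{multline}
We have the factorizations
\begin{align*}
Q(1)&=\frac{6(1-w)^2}{1+w}\big[1+r(1+3T-2w)\big],\\
Q(T)&=6(T-w)(1-2r)\Big[T+\frac{w(1-w)}{1+w}\Big].
\end{align*}
Since $r<w<\frac12$, we get $Q(1)>1$. If $T\ge w$, then $Q(T)\ge0$. If $T<w$, then
$T(w-T)\le\frac1{16}$, so $T|Q(T)|<1$. Hence both brackets in \eqref{last} are positive.
Finally,
$$
m_2S_1=\Big(6w-\frac{6w^3}{1+w}\Big)+\Big(6w+\frac{6w^2}{1+w}\Big)T\le\frac52+4T .
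$$
By \eqref{psi}, the second line of \eqref{last} is at least
$\frac12(1-5T+9T^2)\psi_2\ge0$. Thus $\theta C>0$.
\end{proof}

\section{The displacement map at infinity}\label{infinity}

The only singular points of $X_\lambda$ on the equator are the two ends of the $x$-axis.
In the chart $(y/x,1/x)$ the eigenvalues there are proportional to $(-q,p)$, whatever
$b$ and $\epsilon_i$ are. Take $\zeta=1/Y$ as a coordinate on the line $x=x_*$ near the
equator. Up to a translation, $D_+$ and $D_-$ are then Dulac maps of hyperbolic saddles
with the same ratio $k$.

Let $k_0$ be the value of $k$ at $\lambda_0$, and put
$$
e(\zeta)=\zeta^k\ \ (k_0<1),\qquad
e(\zeta)=\frac{\zeta^k-\zeta}{1-k}\ \ (k_0=1),\qquad
e(\zeta)=\zeta\ \ (k_0>1).
$$
For $k=1$ the middle expression means $-\zeta\log\zeta$. We use the following case of
\cite[Theorem A]{MV2}. \emph{The Dulac map of a smooth family of hyperbolic saddles with
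ratio $k$, between smooth families of transversals, has the form
$\zeta^k(d_1+d_2e+R)$. Here $d_1,d_2$ are smooth functions of $\lambda$, and every
derivative $(\zeta\partial_\zeta)^m\partial_\lambda^nR$ is $o(e)$ as
$(\zeta,\lambda)\to(0,\lambda_0)$.} For $k_0=1$ we have put into $R$ the term
proportional to $\zeta$, which is $o(e)$.

The operations \eqref{hadamard} do not involve $a$, so they leave $k$ and $e$ unchanged.
For $c\in\R^3$, the function $f_c=c_1f_1+c_2f_2+c_3f_3$ therefore has an expansion
\begin{equation}\label{dulac}
f_c=d_0+\zeta^k(d_1+d_2e+R),
\end{equation}
with the same properties. All its terms are linear in $c$. Define, for $c\ne0$,
$$
n_\infty(c)=\begin{cases}
0&\text{if }c_3\ne0,\\
1&\text{if }c_3=0,\ c_1+c_2u_\infty\ne0,\\
2&\text{if }c_3=0,\ c_1+c_2u_\infty=0,
\end{cases}
$$
where $u_\infty$ is taken at $\lambda_0$.

\begin{proposition}\label{atinfinity}
For $\lambda$ near $\lambda_0$, the limit of $\Delta$ as $Y\to\infty$ has the sign of
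$\gamma$. Given $c\neq0$, there is $\zeta_0>0$ such that for all $(c',\lambda)$ near
$(c,\lambda_0)$ the function $f_{c'}$ has at most $n_\infty(c)$ zeros in $(0,\zeta_0)$,
counted with multiplicity. If $c_3'=0$, it has at most $n_\infty(c)-1$ zeros there.
\end{proposition}
\begin{proof}
At $\lambda_0$ we have $h\asymp\zeta^{-q}$. By Theorem \ref{division} and
\eqref{growth}, $f_3\asymp1$ and $f_1\asymp\zeta^k$, and both are positive. By Theorem
\ref{convex} and Proposition \ref{convex0}(i), the function
$$u_\infty f_1-f_2=(u_\infty-\bar u)f_1\ge(u_\infty-u)f_1$$
is $o(\zeta^k)$ and is at least a positive constant times $\zeta^ke$. Hence, at
$\lambda_0$, the first non-zero coefficient among $d_0,d_1,d_2$ in \eqref{dulac} is the
one with index $n_\infty(c)$.

When $\gamma=0$ the line $y=0$ is invariant, so $\Delta\to0$ as $Y\to\infty$. By
\eqref{hadamard}, $f_1$ and $f_2$ have $d_0=0$ for all $\lambda$. This proves the first
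claim.

The case $n_\infty(c)=0$ is clear. Put $\vartheta=\zeta\partial_\zeta$ and
$m=\min(1,k_0)$. Then $\vartheta^ne=(m^n+o(1))e$. So, as
$(\zeta,c',\lambda)\to(0,c,\lambda_0)$,
$$
\zeta^{-k}\vartheta f_{c'}=kd_1+o(1),\qquad
\vartheta(\zeta^{-k}\vartheta f_{c'})=\big(m(k+m)d_2+o(1)\big)e .
$$
Rolle's theorem gives the bound $n_\infty(c)$. If $c'_3=0$, then $\zeta=0$ is one more
zero of $f_{c'}$, and the bound drops by one.
\end{proof}

\section{Distributions of limit cycles}\label{distributions}

\begin{definition}
A pair $(i,j)$ is an admissible distribution for $X_{a,b}$ if there are quadratic vector
fields arbitrarily close to $X_{a,b}$ which have, in the whole plane, exactly $i$ limit
cycles in the upper nest and $j$ in the lower nest, counted with multiplicity.
\end{definition}

Put $\nu=(\tau_1,\eta\mu,\gamma)$, so that $\Delta=f_\nu$. If $\nu=0$, the upper nest is
empty. Otherwise we consider sequences $\lambda\to\lambda_0$ along which $\nu/|\nu|$ has
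a limit $c$. Define, at $\lambda_0$,
$$\Psi_c(t)=c_1+c_2t+c_3\varphi(t),\qquad 0\le t<u_\infty .$$
Let $Z(c)$ be the number of zeros of $\Psi_c$, counted with multiplicity, plus
$n_\infty(c)$.

\begin{proposition}\label{count}
Along such a sequence we eventually have $i\le Z(c)$. More precisely, the number of limit
cycles tending to the center, to an oval, or to the hemicycle is at most the multiplicity
of the corresponding zero of $\Psi_c$, or $n_\infty(c)$ in the last case.
\end{proposition}
\begin{proof}
The functions $\Delta/|\nu|$ converge to $M_1\Psi_c(\bar u)/|V'(y_-)|$. For an oval we
apply Hurwitz' theorem, and for the hemicycle Proposition \ref{atinfinity}. If $\Psi_c$
has a zero of order $n$ at $0$, the limit has a zero of order $2n+1$ at $Y=0$. Now
$\Delta(0)=0$, and each small limit cycle gives a positive and a negative zero of $\Delta$
of the same multiplicity. So there are at most $n$ small limit cycles.
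\end{proof}

Every direction $c$ arises from some sequence. It suffices to take $\eta\ne0$ and
$\nu=\varepsilon c$, with $\varepsilon$ much smaller than $|\eta|$. If $\eta=0$ at
$\lambda_0$, we may choose either sign of $\eta$ along the sequence. Simple zeros of
$\Psi_c$ in $(0,u_\infty)$ then give hyperbolic limit cycles.

If $c_3=0$, then $Z(c)\le2$. Equality holds exactly when
\begin{equation}\label{root}
c_2\ne0\qquad\text{and}\qquad -c_1/c_2\in[0,u_\infty].
\end{equation}

\begin{theorem}\label{nest}
The largest $i$ in an admissible distribution is two if $\kappa>0$, three if $\kappa=0$,
and at least three if $\kappa<0$. If $\kappa\ge0$, the open upper period annulus has
cyclicity two.
\end{theorem}
\begin{proof}
Let $\kappa\ge0$ and $c_3\ne0$. By Theorem \ref{convex} and Rolle's theorem, $\Psi_c$ has
at most two zeros in $(0,u_\infty)$. Moreover $Z(c)\le2$ if $\kappa>0$, and $Z(c)\le3$ if
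$\kappa=0$. Together with the case $c_3=0$, this gives the upper bounds. A secant of the
graph of $\varphi$ gives two limit cycles in the open annulus.

If $\kappa<0$, then $\varphi''(0)<0$. But $\varphi$ is not concave, since it tends to
$+\infty$ on a bounded interval. So $\varphi''$ changes sign, some $\Psi_c$ has three
simple zeros, and $i\ge3$ occurs. Points with $\kappa=0$ are limits of points with
$\kappa<0$, so $i=3$ occurs there too.
\end{proof}

The two nests are coupled through the affine function $\ell$.

\begin{lemma}\label{signs}
Suppose that $\kappa\ge0$ at $\lambda_0$. If $\lambda$ is close to $\lambda_0$ and
$i\ge2$, then $\eta\mu\gamma<0$ and the zero of $\ell$ is positive.
\end{lemma}
\begin{proof}
It suffices to argue along a sequence as above. Then $Z(c)\ge2$.

Suppose first that $c_3\ne0$, say $c_3>0$. The convex function $\Psi_c$ has two zeros, so
$c_1\ge0$ and $\Psi_c'$ vanishes somewhere. As $\varphi'>0$, this gives $c_2<0$, and hence
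$\eta\mu\gamma<0$. At a zero $t$ of $\Psi_c$ we have $c_1+c_2t\le0$, so \eqref{root} holds.

Suppose now that $c_3=0$. Then \eqref{root} holds and $i=Z(c)=2$. So exactly
$n=n_\infty(c)$ zeros of $\Delta$ tend to infinity, and $\gamma\ne0$ by Proposition
\ref{atinfinity}. At a fixed large $Y$, the sign of $\Delta$ is that of $(-1)^{n-1}c_2$.
After $n$ more zeros it is that of $-c_2$. By Proposition \ref{atinfinity} this is the sign
of $\gamma$, so again $\eta\mu\gamma<0$.

In both cases the zero of $\ell$ is $\frac12-\tau_1/\mu=\frac12-\eta\nu_1/\nu_2$. By
\eqref{root}, its limit lies between $\frac12$ and $\frac12+\eta u_\infty$. Both numbers are
positive.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $-2<a<0$, $0<b<2$ and $5|b-1|\le3a+7$. The admissible distributions for $X_{a,b}$ are
$(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ and the following ones:
$$
\begin{array}{llcll}
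(2,0)&\text{if }a+b\ge0,&\quad&(0,2)&\text{if }a-b+2\ge0,\\
(2,1)&\text{if }a+b\le0,&&(1,2)&\text{if }a-b+2\le0,\\
(3,1)&\text{if }3a+5b+2=0,&&(1,3)&\text{if }3a-5b+12=0 .
\end{array}
$$
No other distribution is admissible.
\end{theorem}
\begin{proof}
The hypothesis means that $\kappa\ge0$ for both $(a,b)$ and $(a,2-b)$. We compare the signs
of $\Delta$ near $0$ and near $\infty$, and use \eqref{sym}. If $\tau_1\gamma\ne0$, then $i$
is odd exactly when $\tau_1\gamma<0$. If $\tau_2\gamma\ne0$, then $j$ is odd exactly when
$\tau_2\gamma>0$.

Take $\gamma\ne0$, and $\tau_1,\tau_2$ much smaller than $\gamma$. For both nests
$c=(0,0,\pm1)$ and $Z(c)=1$. The signs of $\tau_1,\tau_2$ are free, so the first four
distributions are admissible.

Suppose that $i\ge2$. By Lemma \ref{signs}, the zero of $\ell$ is positive. By the same lemma
and \eqref{sym}, $j\ge2$ would make it negative. So $j\le1$. Moreover $\tau_2=\ell(y_2)$ has
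the sign of $-\mu$, because $y_2<0$. Hence $\tau_2\gamma$ has the sign of $\eta$, where
$\eta\ne0$ is the perturbed value. Consequently
$$j=1\ \text{ if }\eta>0,\qquad j=0\ \text{ if }\eta<0 .$$
A secant of the graph of $\varphi$ has $Z(c)=2$. It gives $i=2$, with any sign of $\eta$
which occurs near $\lambda_0$. This settles the cases $(2,0)$ and $(2,1)$. By Theorem
\ref{nest}, $i>2$ occurs only if $\kappa=0$, and then $i=3$ does occur. In this case
$\eta=\frac25(1-a)>0$, so $j=1$. The right column follows by \eqref{sym}.
\end{proof}

\begin{corollary}
For $\dot z=iz-z^2$, a distribution $(i,j)$ is admissible if and only if $i\le2$, $j\le2$
and $i+j\le3$.
\end{corollary}

This agrees with \cite{FG}. Indeed, if $i=2$, the proof of Lemma \ref{signs} shows that
$\tau_1$ and $\gamma$ are $O(\eta\mu)=o(\mu)$. The limiting bifurcation function of the lower
nest is then $\pm M_1$, so the third limit cycle tends to the lower hemicycle.

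The bounds of Theorem \ref{main} hold in a full neighborhood of $X_{a,b}$. Together with
Theorem \ref{nest}, this gives

\begin{corollary}
For all $(a,b)$ with $\kappa\le0$ in a neighborhood of the open segment $\kappa=0$, the
maximal number of limit cycles of small quadratic deformations of $X_{a,b}$, in the whole
plane, is exactly four.
\end{corollary}

Our last result needs no condition on $\kappa$.

\begin{theorem}\label{hemi}
For $a=-1$ and every $b\in(0,2)$, each hemicycle has cyclicity two, and their simultaneous
cyclicity is three.
\end{theorem}
\begin{proof}
The lower bounds are part of \cite[Theorems B and C]{MV}. Since $n_\infty(c)\le2$, at most two
limit cycles tend to each hemicycle. If two tend to the upper one, then $n_\infty(c)=2$, and
the zero of $\ell$ tends to $\frac12+\eta u_\infty>0$. If two tended also to the lower one,
this limit would be negative by \eqref{sym}.
\end{proof}

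\section{Conclusion and Perspectives}

We have found all the distributions of limit cycles near the double centers \eqref{X0} with
$5|b-1|\le3a+7$, with no restriction on the size of the cycles. We have also proved the part
of Iliev's conjecture which predicts cyclicity two, on the whole square $-2<a<0$, $0<b<2$.

What remains open in this square is the bound $i\le3$ for $\kappa<0$, away from the line
$\kappa=0$. By Proposition \ref{count}, it would be enough to show that $\varphi''$ has a single
zero, counted with multiplicity; the hemicycle needs no further study. Lemma \ref{crossing}
gives the analogous statement for the curve $[\Phi_1:\Phi_2:\Phi_3]$. However, the argument of
section \ref{abel} transfers only convexity, and not the number of inflection points. It would
also be natural to apply this argument to reversible centers outside the square.

\begin{thebibliography}{99}

\bibitem{CLP} B. Coll, C. Li, R. Prohens, Quadratic perturbations of a class of quadratic
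reversible systems with two centers, \emph{Discrete Contin. Dyn. Syst.} 24 (2009), 699--729.

\bibitem{FG} J.-P. Fran\c coise, L. Gavrilov, Perturbation theory of the quadratic
Lotka-Volterra double center, \emph{Commun. Contemp. Math.} 24 (2022), 2150064.

\bibitem{GM} L. Gavrilov, H. Movasati, The infinitesimal 16th Hilbert problem in dimension
zero, \emph{Bull. Sci. Math.} 131 (2007), 242--257.

\bibitem{GMV} M. Grau, F. Ma\~nosas, J. Villadelprat, A Chebyshev criterion for Abelian
integrals, \emph{Trans. Amer. Math. Soc.} 363 (2011), 109--129.

\bibitem{I} I. D. Iliev, Perturbations of quadratic centers, \emph{Bull. Sci. Math.} 122
(1998), 107--161.

\bibitem{Liu} C. Liu, The cyclicity of period annuli of a class of quadratic reversible
systems with two centers, \emph{J. Differential Equations} 252 (2012), 5260--5273.

\bibitem{LCS} C. Liu, G. Chen, Z. Sun, New criteria for the monotonicity of the ratio of two
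Abelian integrals, \emph{J. Math. Anal. Appl.} 465 (2018), 220--234.

\bibitem{LX} C. Liu, D. Xiao, The monotonicity of the ratio of two Abelian integrals,
\emph{Trans. Amer. Math. Soc.} 365 (2013), 5525--5544.

\bibitem{MV2} D. Mar\'in, J. Villadelprat, Asymptotic expansion of the Dulac map and time for
unfoldings of hyperbolic saddles: general setting, \emph{J. Differential Equations} 275 (2021),
684--732. Theorem A is restated in the introduction of arXiv:2105.09785.

\bibitem{MV} D. Mar\'in, J. Villadelprat, The cyclicity of hyperbolic hemicycles,
\emph{J. Differential Equations} (2025), arXiv:2501.16924.

\bibitem{MZ} Q. Meng, Y. Zhao, Cyclicity of period annuli of quadratic codimension four
centers, arXiv:2611.33230.

\bibitem{PFL} L. Peng, Z. Feng, C. Liu, Quadratic perturbations of a quadratic reversible
Lotka-Volterra system with two centers, \emph{Discrete Contin. Dyn. Syst.} 34 (2014),
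4807--4826.

\bibitem{R} R. Roussarie, \emph{Bifurcations of planar vector fields and Hilbert's sixteenth
problem}, Progress in Mathematics 164, Birkh\"auser, 1998.

\bibitem{YH} P. Yu, M. Han, Four limit cycles from perturbing quadratic integrable systems by
quadratic polynomials, arXiv:1002.1055.

\bibitem{Ze} A. Zegeling, Nests of limit cycles in quadratic systems, \emph{Adv. Nonlinear
Anal.} 13 (2024).

\bibitem{Zh} P. Zhang, On the distribution and number of limit cycles for quadratic systems
with two foci, \emph{Qual. Theory Dyn. Syst.} 3 (2002), 437--463.

\bibitem{Z} H. \.Zo\l\k{a}dek, Quadratic systems with center and their perturbations,
\emph{J. Differential Equations} 109 (1994), 223--273.

\end{thebibliography}
\end{document}
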